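\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\de}{\boldsymbol\delta}
\newcommand{\Alex}{\mathcal A}
\newcommand{\oA}{\mathsf A}
\newcommand{\oB}{\mathsf B}
\newcommand{\Xp}{\mathbb X^+}
\newcommand{\CFa}{\widehat{CF}}
\DeclareMathOperator{\Cone}{Cone}

\title{The integer surgery formula by induction on the framing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot in an integral homology three-sphere. We give a short
proof of the mapping cone formula of Ozsv\'ath and Szab\'o for the Heegaard
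Floer homology of the non-zero integer surgeries on $K$. The proof is an
induction on the framing, started by the large surgery theorem and
continued by the ordinary surgery exact triangle. It works over $\Z$, and
it recovers the $\SpinC$ structures, the absolute gradings and the
two-handle maps.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology~\cite{HolDisk} assigns a $\Z[U]$-module $HF^+(Y)$
to a closed, oriented three-manifold $Y$, and a null-homologous knot
$K\subset Y$ filters the underlying complex~\cite{Knots,Ras}. Two basic
results describe the effect of surgery on $K$. The exact
triangle~\cite{HolDiskTwo} relates $Y$, $Y_m(K)$ and $Y_{m+1}(K)$. The
large surgery theorem~\cite{Knots,Ras} computes the Floer homology of
$Y_m(K)$ from the filtration when $|m|$ is large. Ozsv\'ath and
Szab\'o~\cite{Int} later gave a formula for every non-zero integer
framing. We show here that their formula follows from the two earlier
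results by a short induction.

To state it, let $Y$ be an integral homology sphere, and let
$C=CFK^\infty(Y,K)$, with its two filtrations $i$ and $j$. For $s\in\Z$
put
\[
A_s^+=C\{\max(i,j-s)\geq 0\},\qquad B_s^+=C\{i\geq 0\}.
\]
The complexes $C\{j\geq0\}$ and $C\{i\geq0\}$ are $CF^+(Y)$ for the two
basepoints $z$ and $w$ of a diagram for $K$. Heegaard moves give a
homotopy equivalence $\phi$ from the first to the second, defined up to
sign: slide the meridian until it no longer separates $w$ from $z$, change
basepoints, and slide it back. Let $v_s\colon A^+_s\to B^+_s$ be the
projection. Let $h_s\colon A_s^+\to B^+_{s+n}$ be the projection to
$C\{j\geq s\}$, followed by $U^s$ and then by $\phi$. Set
\[
\Xp(n)=\Cone\Big(v+h\colon\bigoplus_{s\in\Z}A_s^+\longrightarrow
\bigoplus_{s\in\Z}B_s^+\Big).
\]

\begin{theorem}[Ozsv\'ath--Szab\'o~\cite{Int}]\label{thm:Main}
For each integer $n\neq0$ there is an isomorphism of $\Z[U]$-modules
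$H_*(\Xp(n))\cong HF^+(Y_n(K))$. Under it, the inclusion of $B_s^+$
induces the map $HF^+(Y)\to HF^+(Y_n(K))$ of the two-handle cobordism in
its $s^{\text{th}}$ $\SpinC$ structure.
\end{theorem}

Theorem~\ref{thm:Precise} below is the refinement which includes $\SpinC$
structures and absolute gradings.

The idea is as follows. Pass to $\CFa$, and replace sums over $s$ by
products. The two-handle maps add up to a map
$F_m\colon\prod\widehat B_s\to\CFa(Y_m(K))$, and the theorem says that its
fibre (the shifted mapping cone) is $\prod\widehat A_s$. In particular,
the fibre should not depend on $m$. But this is just what the exact
triangle says. Indeed, let $T$ be the shift in $s$. Up to signs and
homotopy there is a commutative square
\[
\begin{CD}
\prod\widehat B_s @>{F_m}>> \CFa(Y_m(K))\\
@V{1-T^{-1}}VV @VVV\\
\prod\widehat B_s @>{F_{m+1}}>> \CFa(Y_{m+1}(K)).
\end{CD}
\]
The left arrow is onto, and its kernel is one copy of $\CFa(Y)$, which by
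the exact triangle is also the fibre of the right arrow. So the two rows
have the same fibre. For $m\ll0$, the large surgery theorem identifies it.

The original proof~\cite{Int} needs a new exact triangle, relating
framings that differ by a large integer. It then truncates in $s$ and in
$U$, and estimates degrees over several cobordisms. Manolescu and
Ozsv\'ath~\cite{MO} extended that method to links. The simplest proof known
to us is Zemke's~\cite{Zemke}, which works over $\Z/2$ and also covers
essential knots and links. It avoids truncation by establishing another
new exact triangle, between curves in the torus carrying local systems of
infinite rank, and transporting it to higher genus. The present proof
needs no new exact triangle and no degree estimates. Beyond the two
classical theorems, its one further count is of a single embedded
triangle, so no signs have to be computed.

Several ideas are borrowed. From Zemke~\cite{ZemkeBordered,Zemke} we take
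the ring maps $\sigma_w,\sigma_z$ below, and the view of $v$ and $h$ as
morphisms in an $A_\infty$-category. Direct products are used as
in~\cite{MO}. Lidman~\cite[Section~10]{Lidman} related the mapping cones
for consecutive framings by a short exact sequence, and so deduced the
exact triangle from the surgery formula (compare
also~\cite{ZemkeBordered}). We argue in the opposite direction. Li and
Ye~\cite{LiYe} derived an instanton surgery formula from exact triangles by
a different argument, using sutured manifolds and the octahedral lemma.

Section~\ref{sec:Review} fixes notation and states the two classical
theorems. In Section~\ref{sec:Map} we define a graded chain map from the
mapping cone to the Floer complex of the surgery, and in
Section~\ref{sec:Proof} we prove that it is a quasi-isomorphism. No result
of~\cite{Int} is used.

\section{Review}\label{sec:Review}

\subsection{Heegaard diagrams}\label{subsec:Diagrams}

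Present the exterior of $K$ by a surface $\Sigma=T^2\#\Sigma'$ of genus
$g$, a $g$-tuple $\al$, and curves
$\beta_1,\dots,\beta_{g-1}\subset\Sigma'$, so that $T^2=\mathbb R^2/\Z^2$
is the boundary torus. Use coordinates in which the meridian is vertical
and the $m$-framed longitude has slope $m$. Only finitely many $m$ will
occur. For small $r>0$, put
\begin{gather*}
\beta'_g=\{x=0\},\qquad \beta_g=\{x=2r\},\qquad
\gamma^m_g=\{y=m(x-4r)\},\\
o=(-r,\tfrac12),\qquad w=(r,\tfrac12),\qquad z=(3r,\tfrac12).
\end{gather*}
The connected sum is made at $(4r,\frac12)$, and $\al$ avoids the segment
from $o$ to $z$. Complete the curves to $g$-tuples $\be',\be,\ga^m$ by
adding small Hamiltonian translates of $\beta_1,\dots,\beta_{g-1}$. The
segment crosses $\be'$ between $o$ and $w$, crosses $\be$ between $w$ and
$z$, and meets no other curve. Thus $(\al,\be,w,z)$ represents $K$, while
$(\al,\be',w)$ and $(\al,\ga^m,w)$ represent $Y$ and $Y_m(K)$.

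The curves $\beta_g',\gamma_g^m,\gamma_g^{m+1}$ cut $T^2$ into a small
triangle, a large triangle containing $o$, and a hexagon containing $w$,
$z$ and the neck. This is the usual, weakly admissible, triple of the exact
triangle. Wind first $\be$ and then $\al$ away from the segment, as
in~\cite[Section~5]{HolDisk}, until each diagram
$(\al,\be,\be',\ga^m,\ga^{m+1})$ is weakly admissible for both $w$ and
$z$. By isotopy invariance, we may straighten $\be$ again when computing
in homology.

We orient moduli spaces as in~\cite{AM}, so that the polygon counts $\mu_k$
satisfy the $A_\infty$ relations over $\Z$, and we fix perturbation data
once for each subdiagram. We write $a\cdot b$ for $\mu_2(a,b)$. Shifts of
the $\Z/2$-grading, and the standard signs which make triangle counts into
chain maps, are suppressed. Cobordism maps are understood up to sign.

\subsection{Coefficients}\label{subsec:Coefficients}

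Let $R=\Z[p,q]$, with $U=pq$, and let $S=\Z[U,T,T^{-1}]$. Complete both
$U$-adically. Define $U$-linear ring maps $\sigma_w,\sigma_z\colon R\to S$
by
\[
\sigma_w(p^aq^b)=U^aT^{b-a},\qquad \sigma_z(p^aq^b)=U^bT^{b-a},
\]
and let $\tau\colon S\to\Z[[U]]$ take the coefficient of $T^0$. Then
\begin{equation}\label{eq:Tau}
\tau\sigma_w=\tau\sigma_z.
\end{equation}
Note also that $(\sigma_w,\sigma_z)\colon R\to S\oplus S$ is injective,
even modulo $U$.

For $\bullet\in\{w,z\}$, the \emph{$\bullet$-theory} counts polygons over
$S$ with the weight $U^{n_\bullet}T^{n_z-n_o}$. Its complexes are written
$CF^\bullet$. There are two special cases.
\begin{itemize}
\item If no side lies on $\be$, then $n_w=n_z$, and the two theories
agree. We write $CF_S$.
\item If no side lies on $\be'$, then $n_o=n_w$. The two theories are then
the base changes, by $\sigma_w$ and $\sigma_z$, of the theory $CF_R$ over
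$R$ with the weight $p^{n_w}q^{n_z}$.
\end{itemize}
If both hold, $T$ does not appear, and we write $CF$ for the usual complex
over $\Z[[U]]$. By admissibility all counts are finite modulo each power of
$U$. A superscript $+$ denotes the tensor product with
$\Z[U,U^{-1}]/U\Z[U]$. A hat denotes reduction modulo $U$, which is the
kernel of $U$ on the $+$ version.

Let $\Alex$ be the Alexander grading. Give $\x p^aq^b\in CF_R(\al,\be)$ the
\emph{level} $\Alex(\x)+b-a$, and give $\x U^aT^k\in CF^\bullet(\al,\be)$
the level $\Alex(\x)+k$. The differentials and the maps $\sigma_\bullet$
preserve levels. Call the summands of level $s$ $A_s$ and $B^\bullet_s$.
The rule $\x p^aq^b\mapsto[\x,-a,s-b]$ identifies $A_s^+$ with the complex
of the introduction, and identifies $\sigma_w$ and $\sigma_z$ with its
projections to $C\{i\geq0\}$ and $C\{j\geq s\}\cong C\{j\geq0\}$. Modulo
$U$, we have:
\begin{equation}\label{eq:Tails}
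\begin{aligned}
&\sigma_w\colon\widehat A_s\to\widehat B^w_s\text{ is an isomorphism and }
\sigma_z=0 &&\text{if }s>\max\Alex,\\
&\sigma_z\colon\widehat A_s\to\widehat B^z_s\text{ is an isomorphism and }
\sigma_w=0 &&\text{if }s<\min\Alex.
\end{aligned}
\end{equation}

\subsection{Two-handle maps}

Let $\theta_m\in CF_S(\be',\ga^m)$ be the top generator, and put
$V=\widehat{HF}(\#^{g-1}S^1\times S^2)$. Straightening $\be$ shows that
$CF_R(\be,\ga^m)$ is homotopy equivalent to $R\otimes V$ with zero
differential. Let $c_m$ be a homogeneous cycle representing the top
generator of $V$.

\begin{lemma}\label{lem:Top}
The map $HF^\bullet(\be,\be')\to HF^\bullet(\be,\ga^m)$ given by the
product with $\theta_m$ is onto. It is an isomorphism in the top Maslov
degree, where both groups are free of rank one over $\Z[T^{\pm1}]$. The
same holds modulo $U$.
\end{lemma}

\begin{proof}
Every periodic domain of $(\be,\be',\ga^m)$ has $n_z=n_o$, since $\beta_g$
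and $\beta_g'$ occur in its boundary with opposite coefficients. So the
powers of $T$ can be removed by rescaling generators. What remains is the
map from $\#^gS^1\times S^2$ to $\#^{g-1}S^1\times S^2$ of a two-handle
which cancels a one-handle. This is a left inverse of the one-handle map,
which takes top generator to top generator~\cite[Section~4]{HolDiskFour}.
\end{proof}

Let $W_m\colon Y\to Y_m(K)$ be the two-handle cobordism, with capped
Seifert surface $\widehat\Sigma_K$. Let $\s_s$ be its $\SpinC$ structure
with $\langle c_1(\s_s),[\widehat\Sigma_K]\rangle+m=2s$, and let $[s]$ be
the restriction of $\s_s$ to $Y_m(K)$. For $m\neq0$, this identifies
$\SpinC(Y_m(K))$ with $\Z/m$, and by~\cite{HolDiskFour} the map of
$(W_m,\s_s)$ has degree
\[
e(s)=\frac14\Big(\frac{(2s-m)^2}{m}-2-3\,\mathrm{sgn}(m)\Big),
\qquad\text{so that}\quad e(s+m)=e(s)+2s.
\]
With $\widehat\Sigma_K$ suitably oriented, a triangle
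$\psi\in\pi_2(\x,\mathbf c,\mathbf y)$ in $(\al,\be,\ga^m)$
has~\cite[Section~4]{Knots}
\begin{equation}\label{eq:SpinC}
\s_w(\psi)=\s_s,\quad \s_z(\psi)=\s_{s+m},\quad\text{where }
s=\Alex(\x)+\Alex(\mathbf c)+n_w(\psi)-n_z(\psi).
\end{equation}
(If $\be$ is straight, then $\Alex(\mathbf c)=0$.) Define
\[
F^\bullet\colon CF^\bullet(\al,\be)\to CF(\al,\ga^m),\qquad
F^\bullet(b)=\tau\big(b\cdot\sigma_\bullet c_m\big).
\]
By~\eqref{eq:SpinC}, $F^w$ is the map of $(W_m,\s_s)$ on $B^w_s$, and $F^z$
is the map of $(W_m,\s_{s+m})$ on $B^z_s$. By~\eqref{eq:Tau},
\begin{equation}\label{eq:Strict}
F^w\sigma_w=F^z\sigma_z
\end{equation}
on the chain level.

\subsection{The exact triangle}

Let $f_m\in\CFa(\ga^m,\ga^{m+1})$ be the top generator. Modulo $U$, the
product $\theta_m\cdot f_m$ counts just the two triangles of
Subsection~\ref{subsec:Diagrams}, as in~\cite[Section~9]{HolDiskTwo}. One
of them covers $o$, so
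\begin{equation}\label{eq:Lambda}
\theta_m\cdot f_m=\lambda\,\theta_{m+1},\qquad
\lambda=\pm(1-\epsilon T^{-1}),
\end{equation}
for a sign $\epsilon$ which we need not know.

\begin{theorem}[The surgery exact triangle]\label{thm:Triangle}
Set $T=\epsilon$; that is, give $\be'$ the local system for which the two
triangles cancel. Then the complex
\[
\CFa(\al,\be')\oplus\CFa(\al,\ga^m)\oplus\CFa(\al,\ga^{m+1}),
\]
whose differential has the off-diagonal terms $\mu_2(-,\theta_m)$,
$\mu_2(-,f_m)$ and $\mu_3(-,\theta_m,f_m)$, is acyclic.
\end{theorem}

This is the triangle of~\cite[Section~9]{HolDiskTwo}, in the form proved
in~\cite[Lemma~4.2 and Theorem~4.5]{BrDCov}; see~\cite[Section~6]{AM} for
integer coefficients. The one sign condition that we impose is all that the
proof needs. Its quadrilateral counts each involve a single quadrilateral.
The three cyclically consecutive products of top generators are integer
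multiples of top generators, and associativity shows that these integers
agree up to sign, so all three vanish if one does.

\subsection{Large surgeries}

The map $(\sigma_w,-\sigma_z)\colon\widehat A_s\to\widehat
B^w_s\oplus\widehat B^z_s$ is injective. Its cokernel $Q_s$ is the complex
$C\{\min(i,j-s)=0\}$, with one generator for each $\x$.
By~\eqref{eq:Strict}, $F^w+F^z$ descends to $Q_s$. When $\be$ is straight,
it counts the triangles out of $\x$ with $n_w-n_z=s-\Alex(\x)$ and
$\min(n_w,n_z)=0$.

\begin{theorem}[The large surgery theorem]\label{thm:Large}
There is an $N_0$, depending only on $K$, such that
$F^w+F^z\colon Q_s\to\CFa(Y_{-N}(K),[s])$ is a quasi-isomorphism whenever
$N\geq N_0$ and $|s|\leq N/2$.
\end{theorem}

This is~\cite[Theorem~4.1]{Knots}; see also~\cite{Ras}. The uniformity in
$s$ is obtained as in~\cite[Lemma~4.5]{Rat}, and we recall how. The
assertion is invariant under isotopies and handleslides which miss the
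segment. So fix $\al$, take $\be$ straight, and obtain $\gamma_g^{-N}$ from
a fixed longitude by $N$ turns in a thin annulus around $\beta_g$, with $a$
turns on one side and $N-a$ on the other. For $-a<k<N-a$, apart from
boundedly many $k$ at the two ends, each $\x$ has a neighbour $\x_k$. It is
joined to $\x$ by a small triangle with $n_w-n_z=k$ and $\min(n_w,n_z)=0$,
which has a unique holomorphic representative. By~\eqref{eq:SpinC}, $\x_k$
lies in the class $[\Alex(\x)+k]$. All other generators lie in classes at
bounded distance from $[-a]$, the bounds being independent of $a$ and $N$.
Take $a=\lfloor(N-s)/2\rfloor$, so that $s$ is at least $N/4-1$ away from
both $-a$ and $N-a$. For large $N$, the generators in the class $[s]$ are
then exactly the $\x_{s-\Alex(\x)}$. If the annulus has small area, our map
sends $\x$ to $\pm\x_{s-\Alex(\x)}$ plus terms lower in the area
filtration, and so is an isomorphism.

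In view of~\eqref{eq:Tails}, we enlarge $N_0$ so that $\sigma_w$ is a
quasi-isomorphism on $\widehat A_s$ for $s\geq N_0/2$, and $\sigma_z$ is
one for $s\leq-N_0/2$. These conditions also do not depend on the diagram.

\section{A map from the mapping cone}\label{sec:Map}

Fix $m$. By Lemma~\ref{lem:Top}, there is a unique class of top degree in
$HF^\bullet(\be,\be')$ whose product with $\theta_m$ is the class of
$\sigma_\bullet c_m$. It is $\pm T^k$ times the usual top generator. Choose
a cycle $\Theta_m^\bullet$ representing it and a chain $\eta_m^\bullet$
with
\begin{equation}\label{eq:Theta}
\Theta_m^\bullet\cdot\theta_m-\sigma_\bullet c_m=\partial\eta_m^\bullet.
\end{equation}
Take both to be homogeneous in the Maslov degree and, after the rescaling
in Lemma~\ref{lem:Top}, in $T$. Define
\begin{align*}
\phi_\bullet&\colon CF^\bullet(\al,\be)\to CF_S(\al,\be'),&
\phi_\bullet(b)&=b\cdot\Theta_m^\bullet,\\
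F&\colon CF_S(\al,\be')\to CF(\al,\ga^m),&
F(b)&=\tau(b\cdot\theta_m),\\
H^\bullet&\colon CF^\bullet(\al,\be)\to CF(\al,\ga^m),&
H^\bullet(b)&=\tau\big(\pm\mu_3(b,\Theta_m^\bullet,\theta_m)\pm
b\cdot\eta_m^\bullet\big),
\end{align*}
with the signs for which the $A_\infty$ relation reads
\begin{equation}\label{eq:Homotopy}
\partial H^\bullet+H^\bullet\partial=F\phi_\bullet-F^\bullet.
\end{equation}
Let $D_m=\phi_w\sigma_w-\phi_z\sigma_z\colon CF_R(\al,\be)\to
CF_S(\al,\be')$, and give its cone the differential
$(a,b)\mapsto(-\partial a,D_ma+\partial b)$. By~\eqref{eq:Strict}
and~\eqref{eq:Homotopy},
\[
\Psi_m\colon\Cone(D_m)\to CF(\al,\ga^m),\qquad
\Psi_m(a,b)=H^w\sigma_wa-H^z\sigma_za+Fb
\]
is a $U$-equivariant chain map.

\begin{lemma}\label{lem:Graded}
Let $m\neq0$. The complex $CF_S(\al,\be')$ is a completed sum of copies
$B_s$ of $CF(Y)$, $s\in\Z$, with the following properties.
\begin{enumerate}
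\item On $B_s$, $F$ is the map of $(W_m,\s_s)$.
\item The maps $\phi_w\colon B^w_s\to B_s$ and
$\phi_z\colon B^z_s\to B_{s+m}$ are, up to sign, the homotopy equivalences
induced by Heegaard moves from $\be$ to $\be'$.
\item The maps $H^w|B^w_s$ and $H^z|B^z_s$ land in the class $[s]$, and
have degrees $e(s)+1$ and $e(s+m)+1$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Split by levels in the doubly pointed diagram $(\al,\be',o,w)$.
Formula~\eqref{eq:SpinC} for that diagram lets us index the summands so
that (1) holds. Since $\Theta_m^\bullet$ is a monomial times the usual top
generator, $\phi_\bullet$ takes each level to a single summand by the usual
equivalence. A class of quadrilaterals in $(\al,\be,\be',\ga^m)$ with
corners in $\Theta_m^\bullet$ and $\theta_m$ splits into triangles in two
ways, corresponding to $F\phi_\bullet$ and to $F^\bullet$. Both splittings
give the same power of $T$, the same Maslov index and the same $\SpinC$
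structure on $W_m$. For the classes which start at level $s$ and are
selected by $\tau$, the second splitting and~\eqref{eq:SpinC} show that
this structure is $\s_s$ in the $w$-theory and $\s_{s+m}$ in the
$z$-theory. This identifies the summands in (2). It also gives (3), because
$\mu_3$ counts classes of index $-1$ and $\eta_m^\bullet$ has degree one
more than $c_m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}

We prove a more precise statement. Take $m=n$ in the definitions of $\s_s$
and $e(s)$. Grade $\Xp(n)$ by raising the usual gradings of $B_s^+$ and
$A_s^+$ by $e(s)$ and $e(s)+1$ respectively. Then $v_s$ has degree $-1$. So
does $h_s$, since it had degree $-2s$ before the shift. For $t\in\Z/n$, let
$\Xp_t(n)$ be the summand with $s\equiv t\pmod n$.

\begin{theorem}\label{thm:Precise}
For $n\neq0$ there are grading-preserving, $U$-equivariant
quasi-isomorphisms
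\[
\Xp_t(n)\longrightarrow CF^+(Y_n(K),[t]),\qquad t\in\Z/n,
\]
whose restriction to each $B_s^+$ induces the map of $(W_n,\s_s)$.
\end{theorem}

This contains Theorems 4.1 and 4.2 of~\cite{Int}, where the grading on
$\Xp_t(n)$ differs from ours by the correction term of a lens space.

Fix $N\geq\max(N_0,|n|)$, and then choose the diagrams of
Subsection~\ref{subsec:Diagrams} for $-N\leq m\leq n$. In the next three
subsections we work modulo $U$ and omit the hats. Thus $R=\Z[p,q]/(pq)$ and
$S=\Z[T^{\pm1}]$.

\subsection{The first framing}

\begin{prop}\label{prop:Base}
Modulo $U$, the map $\Psi_{-N}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $I=\{s\in\Z:-N/2\leq s<N/2\}$, and consider the chain map
\begin{gather*}
\iota\colon\bigoplus_{s\in I}\Cone\big((\sigma_w,-\sigma_z)\colon
A_s\to B^w_s\oplus B^z_s\big)\longrightarrow\Cone(D_{-N}),\\
\iota(a,b,b')=(a,\phi_wb+\phi_zb').
\end{gather*}
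By Lemma~\ref{lem:Graded}, it is a quasi-isomorphism to the subcomplex
spanned by $A_s$, $B_s$ and $B_{s-N}$ for $s\in I$. The quotient by this
subcomplex is made of the pairs $A_s\to B_s$ for $s$ above $I$, and
$A_s\to B_{s-N}$ for $s$ below $I$. Each pair is acyclic by the choice of
$N_0$, and all other arrows lead to pairs with smaller $|s|$. Hence $\iota$
is a quasi-isomorphism.

By~\eqref{eq:Homotopy}, the map $(a,b,b')\mapsto H^wb+H^zb'$ is a homotopy
from $\Psi_{-N}\iota$ to $(a,b,b')\mapsto F^wb+F^zb'$. The latter is the
projection to $\bigoplus_{s\in I}Q_s$, which is a quasi-isomorphism,
followed by the quasi-isomorphisms of Theorem~\ref{thm:Large}.
\end{proof}

\subsection{Lifting to the fibre}

To compare $\Psi_m$ with $\Psi_{m+1}$, we regard the maps above as
morphisms between curves, before pairing with $\al$. Write $\ga=\ga^m$ and
$\de=\ga^{m+1}$, and let $L$ stand for either. Form an $A_\infty$-category
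with objects $\oA,\oB,\ga,\de$ and
\begin{align*}
\hom(\oA,\oB)&=CF^w(\be,\be')\oplus CF^z(\be,\be'),\\
\hom(\oA,L)&=\big(CF^w(\be,L)\oplus CF^z(\be,L)\big)\big/
(\sigma_w,-\sigma_z)\,CF_R(\be,L),\\
\hom(\oB,L)&=CF_S(\be',L),\qquad\hom(\ga,\de)=CF(\ga,\de).
\end{align*}
The endomorphism rings of the four objects are $R,S,\Z,\Z$, and there are
no other morphisms. Endomorphisms act by multiplication, with $R$ acting
through $(\sigma_w,\sigma_z)$, and higher products involving them vanish.
The other products count polygons. For a string starting at $\oA$, we use
the $w$-theory on the first component and the $z$-theory on the second.
This descends to the quotient, because in the absence of $\be'$ both
theories come from $CF_R$. The $A_\infty$ relations are those of the two
theories, together with their linearity over the coefficients.

The tuple $\al$ gives an $A_\infty$-module $M$ over this category:
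\begin{align*}
M(\oA)&=CF_R(\al,\be)\otimes_R\Z[[p,q]]/(pq),\\
M(\oB)&=CF_S(\al,\be')\otimes_S\Z[[T,T^{-1}]],\qquad M(L)=CF(\al,L).
\end{align*}
Here $\Z[[T,T^{-1}]]$ is the $S$-module of series infinite in both
directions, so $M(\oA)$ and $M(\oB)$ are the direct products of their
levels. An element of $M(\oA)$ enters the two theories through $\sigma_w$
and $\sigma_z$, and the two results are added. Outputs in $M(L)$ are
obtained by applying $\tau$. By~\eqref{eq:Tau}, the subgroup divided out in
$\hom(\oA,L)$ acts by zero. All of this makes sense on series, since the
polygon counts are finite modulo $U$.

Twisted complexes over our category form a triangulated category
$\mathcal D$. The module $M$ extends to a functor from $\mathcal D$ to
complexes up to homotopy, which takes cones to
cones~\cite[Section~3]{Seidel}. Let $P_m$ be the fibre of
$\theta_m\colon\oB\to\ga$, with its projection $\pi\colon P_m\to\oB$. The
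map $D_m$ is induced by the morphism
$(\Theta_m^w,-\Theta_m^z)\colon\oA\to\oB$, which we also call $D_m$.
By~\eqref{eq:Theta}, its product with $\theta_m$ is the boundary of
$(\eta_m^w,-\eta_m^z)$ in $\hom(\oA,\ga)$. These data define a morphism
\[
\widetilde D_m\colon\oA\to P_m,\qquad\pi\circ\widetilde D_m=D_m.
\]
We define $P_{m+1}$ and $\widetilde D_{m+1}$ in the same way, using $\de$.
The chain map $M(\widetilde D_m)$ depends only on the subdiagram
$(\al,\be,\be',\ga^m)$.

\begin{lemma}\label{lem:Products}
For $m\neq0$, the map $M(\widetilde D_m)$ is a quasi-isomorphism if and
only if $\Psi_m$ is one modulo $U$.
\end{lemma}

\begin{proof}
Up to shift, the cone of $M(\widetilde D_m)$ is the cone of $\Psi_m$, with
sums over $s$ replaced by products. By~\eqref{eq:Tails}, $\Cone(D_m)$ is
the direct sum of a finitely generated complex and of acyclic complexes
$A_s\to B_s$ ($s\gg0$) and $A_s\to B_{s+m}$ ($s\ll0$). So its inclusion in
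the product version is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:Unique}
In $\mathcal D$, a morphism from $\oA$ to $P_m$ or to $P_{m+1}$ is
determined by its composite with $\pi$.
\end{lemma}

\begin{proof}
By the long exact sequence of the fibre, it suffices to show that
$H_*\hom(\oA,\oB)\to H_*\hom(\oA,L)$ is onto. By Lemma~\ref{lem:Top}, the
source surjects onto $HF^w(\be,L)\oplus HF^z(\be,L)$. This in turn surjects
onto the target, because $(\sigma_w,-\sigma_z)$ is injective on homology,
where it is the map $R\otimes V\to(S\oplus S)\otimes V$.
\end{proof}

\subsection{Raising the framing}

\begin{lemma}\label{lem:Rho}
There is an element $\rho\in R$, with constant term $\pm1$, such that
$\lambda\circ D_m=D_{m+1}\circ\rho$ in $\mathcal D$.
\end{lemma}

\begin{proof}
We compute in homology. Associativity, \eqref{eq:Theta}
and~\eqref{eq:Lambda} give
\[
\sigma_\bullet(c_m\cdot f_m)=\Theta_m^\bullet\cdot\theta_m\cdot f_m
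=\lambda\,\Theta_m^\bullet\cdot\theta_{m+1}.
\]
For both basepoints, the right side lies in the top degree of $S\otimes V$.
As $(\sigma_w,\sigma_z)$ is injective, $c_m\cdot f_m=\rho\,c_{m+1}$ for
some $\rho\in R$. The left side therefore equals
$\sigma_\bullet(\rho)\,\Theta^\bullet_{m+1}\cdot\theta_{m+1}$. By
Lemma~\ref{lem:Top} we may cancel $\theta_{m+1}$, and we get
$\lambda\,\Theta_m^\bullet=\sigma_\bullet(\rho)\,\Theta_{m+1}^\bullet$.
This is the asserted equation.

The constant term of $\rho$ counts the triangles in $(\be,\ga,\de)$ which
miss both $w$ and $z$. Straighten $\be$. Then $z$ and the neck lie in the
hexagon, and $w$ lies in the large triangle. Only the small triangle
remains, and it contributes $\pm1$.
\end{proof}

\begin{prop}\label{prop:Step}
If $M(\widetilde D_m)$ is a quasi-isomorphism, then so is
$M(\widetilde D_{m+1})$.
\end{prop}

\begin{proof}
By~\eqref{eq:Lambda}, the pair $(\lambda,f_m)$ defines a morphism
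$\kappa\colon P_m\to P_{m+1}$ with $\pi\circ\kappa=\lambda\circ\pi$.
Lemmas~\ref{lem:Rho} and~\ref{lem:Unique} give
\[
\kappa\circ\widetilde D_m=\widetilde D_{m+1}\circ\rho.
\]
Since $\rho$ is a unit in $\Z[[p,q]]/(pq)$, the map $M(\rho)$ is an
isomorphism. It remains to see that $M(\kappa)$ is a quasi-isomorphism.

The cone of $M(\kappa)$ is built from $M(\ga)$, $M(\de)$ and two copies of
$M(\oB)$, the first mapping to the second by $\lambda$. On
$\Z[[T,T^{-1}]]$, multiplication by $\lambda=\pm(1-\epsilon T^{-1})$ is
onto, and its kernel is spanned by $\omega=\sum_{k\in\Z}\epsilon^kT^k$.
Hence $\ker\lambda\oplus M(\ga)\oplus M(\de)$ is a subcomplex of the cone,
with acyclic quotient. Since $T\omega=\epsilon\omega$ and $\tau(\omega)=1$,
this subcomplex is the acyclic complex of Theorem~\ref{thm:Triangle}.
\end{proof}

The last proof uses no absolute gradings, so it also applies when $m$ or
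$m+1$ is zero.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Precise}]
By Proposition~\ref{prop:Base} and Lemma~\ref{lem:Products},
$M(\widetilde D_{-N})$ is a quasi-isomorphism. By
Proposition~\ref{prop:Step} and induction, so is $M(\widetilde D_n)$. Using
Lemma~\ref{lem:Products} again, we see that $\Psi_n$ is a quasi-isomorphism
modulo $U$.

On the cone of $\Psi_n^+$, multiplication by $U$ is onto, and we have just
shown that its kernel is acyclic. So $U$ is an isomorphism on the homology
of this cone. It is also locally nilpotent, so the homology vanishes, and
$\Psi_n^+$ is a quasi-isomorphism.

By Lemma~\ref{lem:Graded}(2), the equivalence $\phi$ of the introduction is
$\pm\phi_w^{-1}\phi_z$. Hence $D_n^+$ is homotopic to
$\phi_w\circ(v\pm h)$. Since $n\neq0$, the arrows $v_s$ and $h_s$ form $|n|$
infinite zigzags, so the sign can be removed by changing the signs of
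summands. This gives a graded homotopy equivalence
$\Xp(n)\to\Cone(D_n^+)$, equal to $\pm\phi_w$ on each $B_s^+$. Compose it
with $\Psi_n^+$. By Lemma~\ref{lem:Graded}(1) and (3), the composite
preserves gradings, takes $\Xp_t(n)$ to the class $[t]$, and induces the
map of $(W_n,\s_s)$ on $B_s^+$. This proves Theorem~\ref{thm:Precise}, and
with it Theorem~\ref{thm:Main}.
\end{proof}

\end{document}
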